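\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}

\setlist[enumerate]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Perfect quotients control flat covers of divisible modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13G05, 13C11, Secondary: 13D07, 16L30}
\keywords{flat cover, divisible module, tilting class, perfect ring, almost perfect domain}

\begin{abstract}
Hrbek proved that an integral domain is almost perfect if and only if its divisible modules have divisible flat covers, and if and only if all of its tilting classes are closed under flat covers. We give a short proof, which works directly with the definition of a cover and needs no classification of tilting classes. The same argument shows that, for a regular element $s$ of any commutative ring $R$, the $s$-divisible modules are closed under flat covers exactly when the ring $R/sR$ is perfect.
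\end{abstract}

\maketitle

\section*{Introduction}

Over an integral domain, torsion-freeness passes from a module to its injective envelope. Divisibility, on the other hand, need not pass from a module to its flat cover. The divisible modules form a tilting class, and the classification of such classes in \cite{HS} led Hrbek \cite{H} to study the following problem.

\begin{quest}
When does a tilting class over a commutative ring contain the flat covers of its members?
\end{quest}

His main theorem \cite[Theorem 2.17]{H} says that a domain has this property for the divisible modules, or equivalently for all tilting classes, precisely when it is almost perfect. The proof first translates the problem into one about preenvelopes of flat modules. One direction then goes through Matlis domains and a homological characterization of almost perfect domains. The other combines the classification from \cite{HS} with invertible ideals, flat ring epimorphisms and a filtration argument.

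Here we prove the whole theorem (Theorem~\ref{T:main}) without any of these tools. The idea is to divide homomorphisms by an element $s$. If $R/sR$ is perfect, then a flat cover $p\colon F\to M$ of an $s$-divisible module can be written as $p=p\circ(sg)$. Thus $sg$ is an automorphism, and $F=sF$. Conversely, if $F=sF$ and $s$ is regular, then every map from a flat module to $M$ can be divided by $s$. One well-chosen map then yields the descending chain condition on principal ideals of $R/sR$. Tilting classes are handled by localization.

Apart from textbook homological algebra, we use the existence of flat covers, Bass' description of perfect rings, and the finite type of tilting classes. All three are also inputs of \cite{H}. As a by-product, the necessary conditions obtained in \cite{H} for a single regular element become a characterization (Corollary~\ref{C:regular}).

The earlier argument closest to Lemma~\ref{L:suff} is that of Bazzoni and Positselski \cite[Lemma 3.5]{BP}, which continues the work of Bazzoni and Salce \cite{BSa}. It uses minimality and the vanishing of an Ext group to show that \emph{strongly flat} covers preserve divisibility. We follow the same principle, but the vanishing comes straight from the perfectness of $R/sR$, so we do not need the theorem that flat modules over an almost perfect domain are strongly flat. The test module and the comparison of coordinates in Lemma~\ref{L:nec} are adapted from Bass' proof of his Theorem~P \cite{Bass}. Related characterizations of almost perfect domains, in terms of weak-injective modules, are due to Fuchs and Lee \cite{FL}.

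\section{Preliminaries}

All rings are commutative with identity. An element is \emph{regular} if it is not a zero-divisor. For a subset $\Sigma$ of a ring $R$, we write $\D_\Sigma$ for the class of all $R$-modules $M$ with $M=sM$ for each $s\in\Sigma$. If $R$ is a domain, then $\D=\D_{R\setminus\{0\}}$ is the class of \emph{divisible} modules.

\subsection{Flat covers}
A homomorphism $p\colon F\to M$ with $F$ flat is a \emph{flat cover} if
\begin{enumerate}
\item[(C1)] every homomorphism from a flat module to $M$ factors through $p$, and
\item[(C2)] every endomorphism $h$ of $F$ with $ph=p$ is an automorphism.
\end{enumerate}
Every module has a flat cover \cite{BBE}. A class is \emph{closed under flat covers} if it contains $F$ whenever it contains $M$.

\subsection{Perfect rings}
A ring is \emph{perfect} if all of its flat modules are projective.

\begin{thm}[{\cite[Theorem P]{Bass}, \cite[\S\S 23--24]{Lam}}]\label{T:Bass}
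For a commutative ring $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is perfect,
\item $A$ has the descending chain condition on principal ideals,
\item $A$ is a finite product of local rings with T-nilpotent maximal ideals.
\end{enumerate}
Moreover, if $(A,\mathfrak{n})$ is a perfect local ring and $N$ is any $A$-module with $N=\mathfrak{n}N$, then $N=0$.
\end{thm}

A domain $R$ is \emph{almost perfect} if $R/I$ is perfect for every ideal $I\neq0$. Condition (iii) passes to quotient rings, so it is enough to require this for principal ideals $I\neq 0$.

\subsection{Tilting classes}
For a set of modules $\mathcal{S}$, let $\mathcal{S}^{\perp_\infty}$ be the class of all $M$ such that $\Ext^i_R(S,M)=0$ for all $S\in\mathcal{S}$ and $i>0$. An \emph{$n$-tilting class} is a class $\{T\}^{\perp_\infty}$, where $T$ is a possibly infinitely generated tilting module with $\pd T\leq n$. A \emph{tilting class} is an $n$-tilting class for some $n$. We use these classes only through the following standard description.

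\begin{thm}[{\cite{BSt}, \cite[Theorem 13.46]{GT}}]\label{T:ft}
The $n$-tilting classes are exactly the classes $\mathcal{S}^{\perp_\infty}$, where $\mathcal{S}$ is a set of modules of projective dimension at most $n$, each having a resolution by finitely generated projective modules.
\end{thm}

\section{Flat covers and division by an element}

We begin with two lemmas valid over any commutative ring $R$. The case $e=1$ of the first one says that a flat cover of an $s$-divisible module is $s$-divisible when $R/sR$ is perfect. Allowing other values of $e$ will let us treat one maximal ideal at a time.

\begin{lem}\label{L:suff}
Let $s\in R$ be such that $R/sR$ is perfect, and let $p\colon F\to M$ be a flat cover. If $e\in R$ satisfies $eM\subseteq sM$, then $F=sF+(1-e)F$.
\end{lem}

\begin{proof}
Consider the exact sequence
$$0\longrightarrow N\longrightarrow M\xrightarrow{\ s\ }sM\longrightarrow 0,$$
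whose kernel $N$ is an $R/sR$-module. Since $F$ is flat, a projective resolution of $F$ stays exact modulo $s$. Also, $F/sF$ is flat over $R/sR$, hence projective. Therefore
$$\Ext^1_R(F,N)\simeq\Ext^1_{R/sR}(F/sF,N)=0.$$
It follows that the map $ep\colon F\to sM$ equals $sq$ for some $q\colon F\to M$. By (C1), we have $q=pg$ for an endomorphism $g$ of $F$. Put $h=sg+(1-e)\,\mathrm{id}_F$. Then $ph=sq+(1-e)p=p$, so $h$ is onto by (C2). Its image lies in $sF+(1-e)F$.
\end{proof}

\begin{lem}\label{L:nec}
Let $\Sigma$ be a multiplicative set of regular elements of $R$. If $\D_\Sigma$ is closed under flat covers, then $R/sR$ is perfect for every $s\in\Sigma$.
\end{lem}

\begin{proof}
Fix $s\in\Sigma$. Any descending chain of principal ideals of $R/sR$ is generated by the images of products $b_n=a_1\cdots a_n$, for some sequence $a_1,a_2,\ldots$ in $R$. Set $b_0=1$. By Theorem~\ref{T:Bass}, it suffices to show that $b_{n-1}\in b_nR+sR$ for all large $n$.

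Let $P$ be a free module with basis $x_1,x_2,\ldots$, and let $L\subseteq P$ be generated by the elements $l_n=x_n-a_nx_{n+1}$. These form a basis of $L$, as one sees by looking at the least index in a linear relation. The module $G=P/L$ is the direct limit of $R\xrightarrow{a_1}R\xrightarrow{a_2}\cdots$, so it is flat. Since $\Sigma$ consists of regular elements, we have an inclusion
$$\iota\colon G\longrightarrow M:=(\Sigma^{-1}P)/L .$$

Clearly $M\in\D_\Sigma$. Let $p\colon F\to M$ be a flat cover. Multiplication by $s$ on $F$ is surjective by the hypothesis, and injective by flatness. By (C1), we have $\iota=ph$ for some $h\colon G\to F$. Hence $\iota=sg$, where $g=ps^{-1}h\colon G\to M$.

Choose $y_n\in\Sigma^{-1}P$ representing $g(x_n+L)$. The element $z_n=x_n-sy_n$ lies in $L$ because $\iota=sg$. The element $y_n-a_ny_{n+1}$ lies in $L$ because it represents $g(l_n+L)=0$. Thus
$$z_n-a_nz_{n+1}=l_n-s(y_n-a_ny_{n+1})\equiv l_n\pmod{sL}.$$
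Multiplying the $k$-th congruence by $b_{k-1}$ and summing over $k\leq n$ gives
$$z_1-b_nz_{n+1}\equiv b_0l_1+b_1l_2+\cdots+b_{n-1}l_n\pmod{sL}.$$
For all large $n$, the $l_n$-coordinate of $z_1$ is zero. Comparing the $l_n$-coordinates of the two sides then gives $b_{n-1}\in b_nR+sR$.
\end{proof}

\subsection{Tilting classes over integral domains}
In this subsection $R$ is a domain with field of fractions $Q$. To pass from divisible modules to arbitrary tilting classes, we need a local form of Lemma~\ref{L:suff}.

\begin{lem}\label{L:local}
Let $R$ be almost perfect, let $p\colon F\to M$ be a flat cover, and let $\m$ be a maximal ideal with $M=\m M$. Then $F_\m$ is a vector space over $Q$, and hence an injective $R_\m$-module.
\end{lem}

\begin{proof}
As $F_\m$ is torsion-free, we only need $F_\m=sF_\m$ for each non-zero $s\in\m$. By Theorem~\ref{T:Bass}, we can write $R/sR=A\times B$, where $A=R_\m/sR_\m$ is the perfect local factor belonging to $\m$. Let $e\in R$ represent $(1,0)$. The $A$-module $N=e(M/sM)$ satisfies $N=\m N$, so it is zero by Theorem~\ref{T:Bass}. Thus $eM\subseteq sM$, and Lemma~\ref{L:suff} gives $F=sF+(1-e)F$. Finally, $1-e$ vanishes in $A$, that is, $1-e\in sR_\m$. Localizing at $\m$ yields $F_\m=sF_\m$.
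\end{proof}

We can now prove Hrbek's theorem.

\begin{thm}\label{T:main}
For an integral domain $R$, the following are equivalent:
\begin{enumerate}
\item $R$ is almost perfect,
\item the class $\D$ of divisible modules is closed under flat covers,
\item every $1$-tilting class of $R$-modules is closed under flat covers,
\item every tilting class of $R$-modules is closed under flat covers.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (iv): Write the tilting class as $\mathcal{S}^{\perp_\infty}$ with $\mathcal{S}$ as in Theorem~\ref{T:ft}. Let $F\to M$ be a flat cover with $M\in\mathcal{S}^{\perp_\infty}$, and let $S\in\mathcal{S}$. Since $S$ has a resolution by finitely generated projectives, the functors $\Ext^i_R(S,-)$ commute with localization. So we fix a maximal ideal $\m$ and show that $\Ext^i_{R_\m}(S_\m,F_\m)=0$ for all $i>0$.

This is clear if $S_\m$ is projective. Otherwise, $S_\m$ has a minimal resolution by finitely generated free $R_\m$-modules, of finite length $d\geq1$. Its leftmost differential $R_\m^u\to R_\m^v$ has $u>0$ and is given by a matrix with entries in $\m R_\m$. As $\Ext^d_{R_\m}(S_\m,M_\m)=0$, the transposed matrix induces a surjection $M_\m^v\to M_\m^u$. Hence $M/\m M\simeq M_\m/\m M_\m=0$. By Lemma~\ref{L:local}, the $R_\m$-module $F_\m$ is injective, which gives the required vanishing.

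(iv) $\Rightarrow$ (iii): This is a special case.

(iii) $\Rightarrow$ (ii): For $s\neq 0$ we have $\pd R/sR\leq1$ and $\Ext^1_R(R/sR,M)\simeq M/sM$. So $\D=\{R/sR\mid 0\neq s\in R\}^{\perp_\infty}$, and this class is $1$-tilting by Theorem~\ref{T:ft}.

(ii) $\Rightarrow$ (i): Apply Lemma~\ref{L:nec} to $\Sigma=R\setminus\{0\}$.
\end{proof}

\subsection{Regular elements of arbitrary rings}
Lemmas~\ref{L:suff} and~\ref{L:nec} allow zero-divisors in $R$, so they also settle the other case studied in \cite{H}.

\begin{cor}\label{C:regular}
Let $\Sigma$ be a multiplicative set of regular elements of a commutative ring $R$. Then $\D_\Sigma$ is closed under flat covers if and only if $R/sR$ is perfect for all $s\in\Sigma$. Likewise, for a single regular element $s$, the class $\D_{\{s\}}$ is closed under flat covers if and only if $R/sR$ is perfect.
\end{cor}

\begin{proof}
In both statements, sufficiency is Lemma~\ref{L:suff} with $e=1$. Necessity is Lemma~\ref{L:nec}, applied in the second statement to $\Sigma=\{s^n\mid n\geq0\}$.
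\end{proof}

The descending chain condition on principal ideals forces every regular element of a perfect ring to be a unit. Hence Corollary~\ref{C:regular} contains \cite[Theorem 2.20]{H}, and removes its noetherian and countability assumptions.

\begin{example}
Let $k$ be a field, and suppose that $s\in R$ is regular with
$$R/sR\simeq T:=k[x,y]_{(x,y)}/(x^2,xy).$$
For instance, one can take the polynomial ring $R=T[s]$. This situation is left undecided in \cite[Example 2.21]{H}. The ideals $y^nT$ form a strictly descending chain, since their images in $T/xT\simeq k[y]_{(y)}$ do. So $T$ is not perfect, and some $s$-divisible $R$-module has a flat cover which is not $s$-divisible.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960), 466--488.

\bibitem{BP} S. Bazzoni and L. Positselski, \emph{$S$-almost perfect commutative rings}, J. Algebra \textbf{532} (2019), 323--356; arXiv:1801.04820.

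\bibitem{BSa} S. Bazzoni and L. Salce, \emph{Strongly flat covers}, J. London Math. Soc. (2) \textbf{66} (2002), 276--294.

\bibitem{BSt} S. Bazzoni and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{All tilting modules are of finite type}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3771--3781.

\bibitem{BBE} L. Bican, R. El Bashir and E. Enochs, \emph{All modules have flat covers}, Bull. London Math. Soc. \textbf{33} (2001), 385--390.

\bibitem{FL} L. Fuchs and S. B. Lee, \emph{Weak-injectivity and almost perfect domains}, J. Algebra \textbf{321} (2009), 18--27.

\bibitem{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., de Gruyter Expositions in Mathematics 41, de Gruyter, 2012.

\bibitem{H} M. Hrbek, \emph{Divisibility classes are seldom closed under flat covers}, arXiv:1801.02260 (2018).

\bibitem{HS} M. Hrbek and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Tilting classes over commutative rings}, Forum Math. \textbf{32} (2020), 235--267.

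\bibitem{Lam} T. Y. Lam, \emph{A First Course in Noncommutative Rings}, 2nd ed., Graduate Texts in Mathematics 131, Springer, 2001.

\end{thebibliography}

\end{document}
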